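\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\title{\bf A short proof of the blow-up formula for the cotangent
cohomology of rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\hX}{\widehat X}
\newcommand{\hS}{\widehat S}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\vp}{\varphi}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\cg}{cg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}

\newcommand{\para}[1]{\par\bigbreak\refstepcounter{subsection}\label{#1}%
  \noindent{\bf(\thesubsection)}\enspace\ignorespaces}
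\newenvironment{statement}[1]{\par\medbreak\noindent{\bf #1.}\enspace
  \slshape\ignorespaces}{\par\medbreak}
\newcommand{\head}[1]{\par\medbreak\noindent{\sl #1\/}.\enspace\ignorespaces}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medbreak}

\begin{document}

\maketitle

The cotangent cohomology modules $T^i_X$ of a singularity $X$ start with the
vector fields, the infinitesimal deformations and the space containing the
obstructions. For a rational surface singularity the dimension of $T^i_X$,
$i\geq1$, can be found by blowing up. This note gives a short proof of the
formulas for $i\geq2$.

Let $X$ be rational of multiplicity $d\geq3$, with first blow-up $\hX$.
{\sc Behnke} and {\sc Christophersen} \cite{BC} found that $T^2_X$ has
$(d-1)(d-3)$ generators, and {\sc De Jong} and {\sc Van Straten} \cite{dJvS}
determined its dimension when the fundamental cycle is reduced.
{\sc Christophersen} and {\sc Gustavsen} \cite{CG} removed that hypothesis at
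the price of a correction term, which need not be zero \cite{G}:
\[
\dim T^2_X=(d-1)(d-3)+\dim T^2_{\hX}+c(X)\;.
\]
{\sc Altmann} and {\sc Stevens} \cite{AS} showed that for every $i\geq2$ the
minimal number of generators $\cg T^i_X$ is an explicit function $f_i(d)$ of
the multiplicity. Finally {\sc Stevens} \cite{St} proved that
\[
\dim T^i_X=f_i(d)+\dim T^i_{\hX}\qquad\text{for }i>2\;.
\]

The proof in \cite{St} also covers $i=2$, and it is the only one I know for
$i>2$. It has two substantial ingredients. One is cotangent cohomology with
values in a sheaf on $\hX$, with two spectral sequences, one of them
constructed from resolutions on polyhedral coverings. The other is the theorem
of \cite{AS}, in the sharper form $\dim T^i_X/xT^i_X=f_i(d)$ for a general
function $x$. That theorem comes from a toric computation for the cone over the
rational normal curve, which is carried over to other singularities by way of
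their hyperplane sections.

We need neither ingredient. We pull back the Harrison complex of a Noether
normalisation to $\hX$ and study its sheaves of {\sl cocycles\/}. After a twist
they are generated by global sections. Two short exact sequences then describe
$\m T^i_X$, and they express $\cg T^i_X$ through the Euler characteristic of a
vector bundle on ${\mathbb P}^1$. The same two sequences compute this number
recursively, starting from the degree of a discriminant. Thus the equality
$\cg T^i_X=f_i(d)$ is proved along the way.

Several ideas are borrowed. The use of a Noether normalisation and the argument
for Lemma~\ref{linear} are from \cite[Sect.~3]{AS}. Lemma~\ref{sheaves} is the
local form of \cite[Prop.~3.2]{St}, which in turn extends a result of
\cite{CG}. Lemma~\ref{blowup} is an argument of {\sc Lipman} \cite[\S7]{Li}.
We prove all three. What we quote are general properties of cotangent
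cohomology and of coherent sheaves, the dimension formula for free graded Lie
algebras, and the classical results of {\sc Artin} and {\sc Tyurina} on
rational singularities.

\section{Harrison cohomology}

\para{harrison}
Let $R$ be a ring containing $\mathbb Q$, let $A$ be a commutative $R$-algebra
which is free of finite rank, and let $M$ be an $A$-module. For $i\geq0$ we
write $K^i(A/R;M)$ for the module of {\sl reduced Harrison cochains\/} with
$i+1$ arguments. These are the $R$-linear maps
$\vp\colon A^{\otimes(i+1)}\to M$ which are zero if some argument is $1$, and
which kill the signed shuffle product of $a_0\otimes\dots\otimes a_{j-1}$ and
$a_j\otimes\dots\otimes a_i$ for $0<j\leq i$. We put $K^{-1}=0$. The
differential is
\begin{multline*}
(\delta\vp)(a_0,\dots,a_{i+1})=a_0\vp(a_1,\dots,a_{i+1})
+(-1)^ia_{i+1}\vp(a_0,\dots,a_i)\\
+\sum_{j=1}^{i+1}(-1)^j\vp(a_0,\dots,a_{j-1}a_j,\dots,a_{i+1})\;.
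\end{multline*}
We use three standard facts; see \cite[3.5 and 4.5]{Lo} or the summary in
\cite[2.1--2.3 and 3.1]{AS}.
\begin{itemize}
\item[(i)] The $i$-th cohomology of $K^\bullet(A/R;M)$ is the cotangent
cohomology $T^i(A/R;M)$.
\item[(ii)] Cotangent cohomology is local: if $A=\prod A_j$, then
$T^i(A/R;A)=\prod T^i(A_j/R;A_j)$.
\item[(iii)] If $Y\to S$ is a finite flat map of analytic germs and $S$ is
smooth, then $T^i(\cO_Y/\cO_S;\cO_Y)\cong T^i_Y$ for $i\geq2$.
\end{itemize}
All our algebras are finite over their base, so there is no difference between
analytic and ordinary tensor products.

\para{noether}
From now on $X$ is a rational surface singularity of multiplicity $d\geq3$,
with local ring $(A,\m)$. It is Cohen--Macaulay of embedding dimension $d+1$
\cite{Ar}. Two general elements $x,y\in\m$ are linearly independent modulo
$\m^2$ and define a finite flat map $X\to S=(\C^2,0)$ of degree $d$. Put
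$R=\C\{x,y\}$, with maximal ideal $\n$. We choose a vector space $V\subset\m$
which maps isomorphically onto $\m/\n A$. Then $\dim V=d-1$, and $1$ together
with a basis of $V$ is an $R$-basis of $A$.

The ring $A/\n A$ has length $d$ and embedding dimension $d-1$, so
$\m^2\subset\n A$. As $ax+by\in\m^2$ forces $a,b\in\m$, we even have
$\m^2=\n\m$. Hence
\begin{equation}\label{powers}
\m^k=\n^{k-1}\m=\n^k\oplus\n^{k-1}V\qquad\text{for }k\geq1\;.
\end{equation}

Let $W_k$ be the space of linear forms on $V^{\otimes k}$ which kill all
shuffle products. Restricting the arguments of a cochain to $V$ gives
\[
K^i(A/R;M)=W_{i+1}\otimes_\C M\;.
\]
The space $W_k$ is the degree $k$ part of the free graded Lie algebra on $d-1$
generators of degree one. Its dimension is known (\cite{Re}, see also
\cite[2.4]{AS}):
\[
c_k:=\dim W_k=\frac1k\sum_{l\mid k}(-1)^{k+k/l}\mu(l)\,(d-1)^{k/l}\;.
\]
This expression serves only to make the final result explicit.

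\para{linear}
We abbreviate $K^i=K^i(A/R;A)$. This is a free $A$-module of rank $c_{i+1}$,
and $H^i(K^\bullet)=T^i_X$ for $i\geq2$.

\begin{statement}{Lemma}
Let $\vp\in K^i$, $i\geq0$. Then $\delta\vp\in\m K^{i+1}$. If
$\delta\vp\in\m^2K^{i+1}$, then $\vp\in\m K^i$.
\end{statement}

\head{Proof}
By \eqref{powers} the product of two elements of $V$ lies in $\n^2\oplus\n V$.
As $\vp$ is $R$-linear, we find for $v_0,\dots,v_{i+1}\in V$ that
\[
(\delta\vp)(v_0,\dots,v_{i+1})\equiv
v_0\vp(v_1,\dots,v_{i+1})+(-1)^iv_{i+1}\vp(v_0,\dots,v_i)
\]
modulo $\n A$. The first claim follows. If $\delta\vp\in\m^2K^{i+1}$, the right
hand side is zero in $\m/\n A\cong V$. Given $v_0\neq0$, $v_1$, \dots, $v_i$,
we can take $v_{i+1}$ linearly independent of $v_0$, because $d\geq3$. This
shows that $\vp(v_0,\dots,v_i)\in\m$.
\qed

\section{Cocycles on the blow-up}

\para{blowup}
We take a small representative of $X\to S$, to be shrunk when necessary. Let
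$\pi\colon\hX\to X$ be the blow-up of $\m$. We write $\cO=\cO_{\hX}$, and
$\cO(1)=\m\cO$ for the ideal of the exceptional curve $C$. For a torsion free
sheaf $\cG$ we identify $\cG(1)$ with $\m\cG$. The surface $\hX$ is normal
(\cite{Ty}, \cite[\S8]{Li}), so it has finitely many singular points $p$, all
on $C$. For $i\geq2$ one has $T^i_{\hX}=\bigoplus_pT^i_{\hX,p}$.

Let $\hS$ be the blow-up of $S$ in the origin, with exceptional curve $E$. By
\eqref{powers} the Rees algebra of $\m$ is free over that of $\n$, on $1$ in
degree zero and a basis of $V$ in degree one. So there is a finite flat map
$q\colon\hX\to\hS$ of degree $d$ with $q^*E=C$. If $u$ is a local equation of
$E$, then $q_*\cO$ is locally $\cO_{\hS}\oplus\cO_{\hS}\,u^{-1}V$. Globally
\begin{equation}\label{direct}
q_*\cO\cong\cO_{\hS}\oplus\cO_{\hS}(E)^{\oplus(d-1)}\;.
\end{equation}

For a coherent sheaf $\cG$ on $\hX$ we denote by $H^j(\cG)$ the finite
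$A$-module $(R^j\pi_*\cG)_0$. It is zero for $j\geq2$, so $H^1$ is right exact.
We have $H^0(\cO)=A$ by normality and $H^1(\cO)=0$ by rationality. Furthermore
$H^0(\cO(1))=\m$, as this is a proper ideal containing $\m$.

\begin{statement}{Lemma}
Let $\cG$ be a torsion free coherent sheaf, generated by global sections. Then
$H^1(\cG)=H^1(\cG(1))=0$ and $H^0(\cG(1))=\m H^0(\cG)$.
\end{statement}

\head{Proof}
Generators of $H^0(\cG)$ give an exact sequence
$0\to\cN\to\cO^{\oplus n}\to\cG\to0$ with $A^{\oplus n}\to H^0(\cG)$
surjective. Therefore $H^1(\cN)=H^1(\cG)=0$. The sections $x$ and $y$ generate
$\cO(1)$, so $\cN(1)$ and $\cG(1)$ are quotients of $\cN^{\oplus2}$ and
$\cG^{\oplus2}$, and their $H^1$ vanishes too. In particular
$\m^{\oplus n}=H^0(\cO(1))^{\oplus n}$ maps onto $H^0(\cG(1))$.
\qed

\para{sheaves}
Let $\cK^\bullet$ be the pull-back of $K^\bullet$ to $\hX$, so
$\cK^i=W_{i+1}\otimes_\C\cO$ and $H^0(\cK^i)=K^i$. This is the Harrison complex
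of $X/S$ with values in $\cO$. Its cohomology sheaves are the sheaves
$\cF^i=\cT^i(X/S;\cO_{\hX})$ of \cite{St}. We put
\[
\cB^i=\delta\cK^{i-1},\qquad
\cZ^i=\Ker\bigl(\delta\colon\m\cK^i\to\cK^{i+1}\bigr),\qquad
\cH^i=\cZ^i/\cB^i\;,
\]
where $\cB^i\subset\cZ^i$ by Lemma~\ref{linear}. As $\m\cO$ is locally
generated by a non-zero-divisor, the kernel of $\delta$ on all of $\cK^i$ is
$\cZ^i(-1)$. Hence $\cH^i=\m\cF^i$, and for $i\geq1$ we have the exact
sequences
\begin{gather}
0\lra\cZ^{i-1}(-1)\lra\cK^{i-1}\lra\cB^i\lra0\;,\label{first}\\
0\lra\cB^i\lra\cZ^i\lra\cH^i\lra0\;.\label{second}
\end{gather}

\begin{statement}{Lemma}
For $p\in\hX$ and $i\geq0$ there is an isomorphism of $\cO_p$-modules
$\cH^i_p\cong T^i(\cO_p/\cO_{\hS,q(p)};\cO_p)$.
\end{statement}

\head{Proof}
Let $s=q(p)$ and $R'=\cO_{\hS,s}$, and let $u\in R'$ generate the ideal of $E$.
The algebra $A'=(q_*\cO)_s=R'\oplus R'u^{-1}V$ is the product of the local
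rings of the points over $s$. It contains the algebra $A''=R'\oplus R'V$
obtained from $X\to S$ by base change, and
$(q_*\cK^\bullet)_s=K^\bullet(A''/R';A')$. Restriction of cochains from $A'$ to
$A''$ is a map of complexes
\[
K^\bullet(A'/R';A')\lra(q_*\cK^\bullet)_s\;.
\]
Since $\vp(v_0,\dots,v_i)=u^{i+1}\vp(v_0/u,\dots,v_i/u)$, this map is
injective, with image $u^{i+1}(q_*\cK^i)_s$ in degree $i$. The cocycles of the
image complex are $u^i(q_*\cZ^i)_s$ and its coboundaries are
$u^i(q_*\cB^i)_s$. Division by $u^i$ gives an $A'$-linear isomorphism
$T^i(A'/R';A')\cong(q_*\cH^i)_s$. Now take the factor belonging to $p$.
\qed

For $i\geq2$ the sheaf $\cH^i$ is therefore concentrated in the singular points
of $\hX$, and $H^0(\cH^i(1))\cong H^0(\cH^i)\cong T^i_{\hX}$. The sheaves
$\cH^0$ and $\cH^1$ vanish where $q$ is unramified, so they are torsion
sheaves. As $\cZ^0=\cH^0$ is also torsion free, it is zero.

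\para{main}
We can now describe both $\m T^i_X$ and the number
$\cg T^i_X=\dim T^i_X/\m T^i_X$.

\begin{statement}{Proposition}
For $i\geq2$ one has $\cg T^i_X=\chi(\cZ^i/\m\cZ^i)-c_i$, and there is an exact
sequence
\[
0\lra H^1(\cH^{i-1})\lra\m T^i_X\lra T^i_{\hX}\lra0\;.
\]
\end{statement}

\head{Proof}
Let $Z^i\subset K^i$ be the module of cocycles, so that
$T^i_X=Z^i/\delta K^{i-1}$. By Lemma~\ref{linear} we have $Z^i\subset\m K^i$,
and therefore $Z^i=H^0(\cZ^i)$. As $\m Z^i\subset\m^2K^i$, the same lemma in
degree $i-1$ gives $\delta^{-1}(\m Z^i)=\m K^{i-1}$. This means that
$K^{i-1}/\m K^{i-1}$ injects into $Z^i/\m Z^i$, and it follows that
\begin{equation}\label{split}
\cg T^i_X=\dim Z^i/\m Z^i-c_i\;,\qquad
\m T^i_X=\m Z^i/\delta(\m K^{i-1})\;.
\end{equation}

For every $j\geq1$ the sheaf $\cB^j$ is a quotient of a free sheaf, so
$H^1(\cB^j)=H^1(\cB^j(1))=0$ by Lemma~\ref{blowup}. We apply this to
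\eqref{second}. For $j=i-1$ we get $H^1(\cZ^{i-1})\cong H^1(\cH^{i-1})$. For
$j=i$ we see that the sections of $\cH^i$ lift to $\cZ^i$. They generate
$\cH^i$, which has finite support. So $\cZ^i$ is generated by global sections,
and Lemma~\ref{blowup} gives
\[
H^0(\m\cZ^i)=\m Z^i\;,\qquad H^1(\cZ^i)=H^1(\m\cZ^i)=0\;.
\]
Hence $\dim Z^i/\m Z^i=\chi(\cZ^i/\m\cZ^i)$, which proves the first claim.

Next we tensor \eqref{first} and \eqref{second} with $\cO(1)$ and take
cohomology. As $H^1(\cK^{i-1}(1))=0$, we obtain exact sequences
\begin{gather*}
\m K^{i-1}\stackrel{\delta}{\lra}H^0(\cB^i(1))\lra H^1(\cZ^{i-1})\lra0\;,\\
0\lra H^0(\cB^i(1))\lra\m Z^i\lra T^i_{\hX}\lra0\;.
\end{gather*}
In the lower sequence we divide the first two modules by $\delta(\m K^{i-1})$.
By the upper sequence and \eqref{split} they become $H^1(\cH^{i-1})$ and
$\m T^i_X$.
\qed

\section{The dimension formula}

\para{euler}
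We compute the Euler characteristics on the smooth surface $\hS$. Recall that a
coherent sheaf on a manifold has a determinant line bundle, which is
multiplicative in short exact sequences. For a torsion sheaf it is the bundle
of the divisor formed by the codimension one components of the support, each
counted with the generic length of the sheaf; see \cite{KM} and
\cite[Ch.~V, \S6]{Ko}. For a coherent sheaf $\cG$ on $\hX$ we define
\[
e(\cG)=d\cdot\rk\cG+\deg\,(\det q_*\cG)|_E\;.
\]
This number is additive in short exact sequences, and it is zero if $\cG$ has
finite support. From \eqref{direct}, $E^2=-1$ and
$q_*(\cG(-1))=(q_*\cG)(E)$ we get
\begin{equation}\label{rules}
e(\cO)=1\;,\qquad e(\cG(-1))=e(\cG)-d\cdot\rk\cG\;.
\end{equation}

\begin{statement}{Lemma}
One has $e(\cZ^i)=\chi(\cZ^i/\m\cZ^i)$ for all $i$, and $e(\cH^1)=2d-2$.
\end{statement}

\head{Proof}
The sheaf $q_*\cZ^i$ is the kernel of a map between vector bundles on a smooth
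surface, so it is locally free. Its restriction to $E$ is
$q_*(\cZ^i/\m\cZ^i)$. The first formula is therefore Riemann--Roch on
$E\cong{\mathbb P}^1$.

For the second formula let $\Gamma\subset\hS$ be an irreducible curve. Over a
general point of $\Gamma$ the normal surface $\hX$ is smooth, and at each point
$p$ of the fibre $q$ has the form $(a,b)\mapsto(a,w)=(a,b^{n_p})$, with
$\Gamma=\{w=0\}$. By Lemma~\ref{sheaves} we have
$\cH^1_p\cong\cO_p/(b^{n_p-1})$, so $q_*\cH^1$ has length $\sum_p(n_p-1)$ along
$\Gamma$. The discriminant of $b^n-w$ is a non-zero constant times $w^{n-1}$,
so the same sum is the order along $\Gamma$ of the discriminant of $q$. This
discriminant is the determinant of the trace form on $q_*\cO$, and thus a
section of $(\det q_*\cO)^{-2}$. Hence
$\det q_*\cH^1\cong(\det q_*\cO)^{-2}$, which has degree $2d-2$ on $E$ by
\eqref{direct}.
\qed

\para{series}
Put $Q_d(t)=\sum_{k\geq1}c_kt^k$. The numbers $f_i(d)$ of \cite[4.7]{AS} and
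\cite[1.6]{St} are the coefficients of the series
\[
\sum_{i\geq1}f_i(d)\,t^i=
\bigl(Q_d(t)+2t+2\bigr)\frac{(d-1)t-t^2}{(1+t)^2}-\frac{2t}{1+t}\;.
\]

\begin{statement}{Proposition}
For $i\geq2$ one has $\cg T^i_X=f_i(d)$. In particular
$\cg T^2_X=(d-1)(d-3)$.
\end{statement}

\head{Proof}
Set $r_i=\rk\cZ^i$ and $g_i=e(\cZ^i)-c_i$, with $c_0=0$. Then $r_0=g_0=0$, and
$g_i=\cg T^i_X$ for $i\geq2$ by Proposition~\ref{main} and Lemma~\ref{euler}.
The sheaf $\cK^{i-1}$ is free of rank $c_i$ and $\cH^i$ is torsion. So
\eqref{first}, \eqref{second} and \eqref{rules} give for $i\geq1$
\[
r_i+r_{i-1}=c_i\;,\qquad
g_i+g_{i-1}=d\,r_{i-1}-c_{i-1}+e(\cH^i)\;.
\]
Here $e(\cH^1)=2d-2$, and $e(\cH^i)=0$ for $i\geq2$. The first values are
$r_1=c_1=d-1$, $g_1=2d-2$ and $g_2=(d-1)^2-g_1=(d-1)(d-3)$. In general the
first recursion says that $\sum r_it^i=Q_d(t)/(1+t)$, and then the second says
that
\[
\sum_{i\geq1}g_it^i=
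Q_d(t)\,\frac{(d-1)t-t^2}{(1+t)^2}+\frac{(2d-2)t}{1+t}
=2t+\sum_{i\geq1}f_i(d)\,t^i\;.
\]
Thus $g_i=f_i(d)$ for $i\geq2$.
\qed

\para{result}
The group $H^1(\cH^{i-1})$ in Proposition~\ref{main} is zero for $i>2$, because
$\cH^{i-1}$ then has finite support. For $i=2$ we have $\cH^1=\m\cF^1$, so the
dimension of this group is the correction term
\[
c(X)=\dim H^1(\m\cF^1)
\]
as defined in \cite[3.5]{St}. Adding $\cg T^i_X$ and $\dim\m T^i_X$ we arrive
at the result.

\begin{statement}{Theorem}
Let $X$ be a rational surface singularity of multiplicity $d\geq3$, with first
blow-up $\hX$. Then $\cg T^i_X=f_i(d)$ for all $i\geq2$, and
\begin{align*}
\dim T^i_X&=f_i(d)+\dim T^i_{\hX}\qquad\text{for }i>2\;,\\
\dim T^2_X&=(d-1)(d-3)+\dim T^2_{\hX}+c(X)\;.
\end{align*}
For $i>2$ the $A$-modules $\m T^i_X$ and $T^i_{\hX}$ are isomorphic.
\end{statement}

\head{Remarks}
1) If $C=q^*E$ is reduced, then $q$ is unramified at the general points of $C$.
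The support of $\cH^1$ then meets $C$ in a finite set, and $c(X)=0$. This
applies to the cone over the rational normal curve of degree $d$, whose blow-up
is moreover smooth. For the cone we therefore recover the formula
$\dim T^i=f_i(d)$, $i\geq2$, of \cite{AS}.

\smallskip\noindent
2) The hypothesis $d\geq3$ is the one made in \cite{CG} and \cite{St}. For a
rational double point both $X$ and $\hX$ have only hypersurface singularities,
so their $T^i$ vanish for $i\geq2$. As $\sum f_i(2)t^i=-t^2$, the formula for
$i>2$ holds trivially in this case.

\end{document}
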